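\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\def\R{\mathbb R}
\def\p{\partial}
\def\S{\Sigma}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Sec{\operatorname{Sec}}
\def\dv{\operatorname{div}}

\begin{document}
\title{limits of the Brown-York mass along large convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brown-York mass along exhaustions of an asymptotically flat three manifold of order $\tau$ by convex surfaces with positive Gauss curvature. The lower limit is never less than the ADM mass. We prove convergence to the ADM mass when the area is $o(\rho^{3\tau})$, where $\rho$ is the inner radius, with a logarithmic loss if $\tau=1$. No curvature bounds are assumed. Examples show that the exponent $3\tau$ is optimal and that convergence can fail even in the Schwarzschild manifold.
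\end{abstract}
\maketitle

\section{Introduction}

This paper is about the question of which large surfaces recover the total mass of an asymptotically flat manifold through their Brown-York mass. We begin with the definitions.

\begin{defi}
A complete three manifold $(M,g)$ is asymptotically flat (AF) of order $\tau\in(\frac12,1]$ if its scalar curvature $R$ is integrable and, outside a compact set, $M$ is the exterior of a ball in $\R^3$, on which $g_{ij}=\delta_{ij}+\sigma_{ij}$ with
\begin{equation}\label{af}
|\p^k\sigma_{ij}|\le Cr^{-\tau-k},\qquad 0\le k\le3,\quad r=|x|.
\end{equation}
\end{defi}

For a closed surface $\S$ in the end, with Euclidean outward normal $\bar\nu$ and Euclidean area element $d\bar\S$, put
\[
\mathfrak m(\S)=\frac1{16\pi}\int_\S(\sigma_{ij,i}-\sigma_{ii,j})\bar\nu^j\,d\bar\S .
\]
The ADM mass \cite{ADM,Bartnik} is $m_{ADM}=\lim_{r\to\infty}\mathfrak m(S_r)$, where $S_r$ is the coordinate sphere.

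\begin{defi}
Let $\S$ be a sphere in $M$ with Gauss curvature $K>0$ and mean curvature $H$. Let $H_0$ be the mean curvature of its isometric embedding in $\R^3$ \cite{Nirenberg,Herglotz}. The Brown-York mass \cite{BY} is
\[
m_{BY}(\S)=\frac1{8\pi}\int_\S(H_0-H)\,d\S .
\]
\end{defi}

Fan, Shi and Tam \cite[Theorem 1.1]{FST} proved that
\begin{equation}\label{fst}
\lim_{r\to\infty}m_{BY}(S_r)=m_{ADM}.
\end{equation}
Shi, Wang and Wu \cite{SWW} extended this to nearly round surfaces; see \cite{MTX,You} for higher dimensions. Hirsch, Miao and Tsang \cite{HMT} extended it to surfaces whose principal curvatures, after rescaling to unit size, lie between two positive constants. This is the most general result for AF manifolds that we know of. Fan and Kwong \cite{FK1,FK2} treated convex surfaces of revolution in asymptotically Schwarzschild manifolds, and allowed them to be arbitrarily elongated in the Schwarzschild manifold itself. We consider the following class, in which flat pieces, sharp edges and unbounded eccentricity may all develop.

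\begin{defi}
A surface is convex if its second fundamental form with respect to $g$ and the outward normal is nonnegative. A convex exhaustion is a sequence of smooth connected convex surfaces $\S_j=\p\Omega_j$ with $K>0$, where the bounded domains $\Omega_j$ contain the compact part of $M$ and $\rho_j=\min_{\S_j}r\to\infty$.
\end{defi}

Our main result is the following, in which $|\S|$ denotes the area.

\begin{theo}\label{main}
Let $\{\S_j\}$ be a convex exhaustion of an AF manifold of order $\tau$. Assume one of the following:
\begin{itemize}
\item[(a)] $|\S_j|=o(\rho_j^{3\tau})$ if $\tau<1$, or $|\S_j|=o(\rho_j^3/\log\rho_j)$ if $\tau=1$;
\item[(b)] $|\S_j|=o(\rho_j^{2+4\tau}\min_{\S_j}K)$.
\end{itemize}
Then $\lim_{j\to\infty}m_{BY}(\S_j)=m_{ADM}$.
\end{theo}

The surfaces in \cite{FST,SWW,HMT} are convex and have $|\S|\le C\rho^2$ and $K\ge c\rho^{-2}$, so they satisfy (b). Condition (a) involves no curvature bound at all. One half of the theorem needs neither condition.

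\begin{theo}\label{lower}
For every convex exhaustion of an AF manifold,
\[
\liminf_{j\to\infty}m_{BY}(\S_j)\ge m_{ADM}.
\]
\end{theo}

One would like to have convergence along every convex exhaustion. This turns out to be false, and it fails at the exponents in Theorem \ref{main}.

\begin{theo}\label{sharp}
There is a convex exhaustion with $\liminf_jm_{BY}(\S_j)>m_{ADM}$ in each of the following situations:
\begin{itemize}
\item[(i)] in any AF manifold whose end is Schwarzschild with positive mass, with $|\S_j|\le C\rho_j^3$;
\item[(ii)] for each $\frac23<\tau<1$, in some AF manifold of order $\tau$ with $R\ge0$, with $|\S_j|\le C\rho_j^{3\tau}$;
\item[(iii)] for each $\frac12<\tau\le\frac23$, in some AF manifold of order $\tau$ with $R\ge0$, with $\max_{\S_j}r\le C\rho_j$, $|\S_j|\le C\rho_j^2$ and $K\ge c\rho_j^{-4\tau}$.
\end{itemize}
\end{theo}

Thus $o$ cannot be replaced by $O$ in (a) when $\frac23<\tau<1$, or in (b) when $\tau\le\frac23$. For exhaustions of bounded eccentricity, the critical decay rate is $\frac23$ rather than $\frac12$ (Corollary \ref{cor}). Part (i) also shows that the symmetry assumption in \cite{FK2} cannot be dropped. We leave two points open: whether the logarithm in (a) is needed when $\tau=1$, and what happens for nonconvex surfaces with $K>0$.

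We do not estimate the isometric embeddings. Instead, we join $\S_j$ to a coordinate sphere through convex surfaces with $K>0$ and use \eqref{fst}. The change of $m_{BY}$ along the way is given by a formula of Miao, Shi and Tam \cite{MST}, who applied it to the foliation by coordinate spheres. The main work is to construct the surfaces.

Section 2 contains the derivative formula and the proof of Theorem \ref{lower}. Theorem \ref{main} is proved in Section 3, and the examples are constructed in Section 4.

\section{lower bound for the limit}

In this section we prove Theorem \ref{lower}. In Sections 2 and 3, $C$ and $c$ are positive constants depending only on $\tau$ and the constant in \eqref{af}, and all surfaces lie far out in the end. By filling in the ball, we regard the enclosed domains as subsets of $\R^3$.

Let $\gamma$, $\nu$ and $A$ be the induced metric, outward normal and second fundamental form of a surface, and let $A_0$ be the second fundamental form of its isometric embedding. Put
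\[
T=H\gamma-A,\quad T_0=H_0\gamma-A_0,\quad B=A_0-A,
\]
\[
X=x^i\p_i,\quad p=g(X,\nu),\quad s=r^{-2-\tau}.
\]
A bar marks quantities computed in the Euclidean metric of the chart. If $\Sec$ is the sectional curvature of $g$ on the tangent plane, the Gauss and Codazzi equations give
\[
K=\det A+\Sec,\qquad \dv T_0=0,\qquad |\Sec|+|\dv T|\le Cs.
\]
On the tangent planes of a level set of a function $F$ which increases outward,
\begin{equation}\label{level}
|dF|_gA=\nabla^2F=\p^2F-dF(\Gamma),\qquad |dF|\bar A=\p^2F,
\end{equation}
where $\Gamma=O(r^{-1-\tau})$ denotes the Christoffel symbols. In particular, $\bar A\ge-Cr^{-1-\tau}$ on a convex surface.

\begin{lemm}\label{deriv}
Let $\S_t$ be a smooth family of convex spheres with $K>0$ and outward normal speed $\eta$. Then
\begin{equation}\label{mst}
8\pi\frac d{dt}m_{BY}(\S_t)=\int_{\S_t}\eta\Big(\frac R2-\det B\Big),
\qquad \det B\le\frac{Cs^2}{K+s}.
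\end{equation}
\end{lemm}

\begin{proof}
The identity is \cite[Theorem 3.1]{MST}, since $|B|^2-(\operatorname{tr}B)^2=-2\det B$. As $A_0>0$ and $A\ge0$, we have $\la T_0,A\ra\ge2\sqrt{K\det A}$. Hence
\[
\det B=K+\det A-\la T_0,A\ra\le\big(\sqrt K-\sqrt{\det A}\big)^2\le\min\Big\{|\Sec|,\frac{\Sec^2}K\Big\}.\qedhere
\]
\end{proof}

\begin{lemm}\label{support}
Let $\S=\p\Omega$ belong to a convex exhaustion, with $\rho=\min_\S r$ large. Then $\bar\nu\ne-x/r$ everywhere on $\S$, and
\begin{equation}\label{plow}
\bar p\ge\rho-C\int_\rho^rt^{-\tau}dt .
\end{equation}
\end{lemm}

\begin{proof}
Where $\bar\nu=-x/r$, the Hessian of $r^2/2$ on $\S$ is $\bar\gamma+r\bar A>0$. By Morse theory on manifolds with boundary, the homotopy type of $\overline\Omega\cap\{r\le N\}$ changes only when $N$ passes such a point. Since the point is a nondegenerate minimum, the change is the birth of a new component, and components never merge. But $\overline\Omega$ is connected, so there is no such point.

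Therefore $\bar p=r\ge\rho$ at every critical point of $r|_\S$. Along a Euclidean gradient line of $r|_\S$ with unit tangent $e$,
\[
d\bar p/dr=r\bar A(e,e)\ge-Cr^{-\tau}.
\]
The descending line from any point accumulates at a critical point, and \eqref{plow} follows.
\end{proof}

We shall fill a domain by intersecting it with a growing family of domains, rounding the corners with the usual regularized maximum. Fix a smooth even function $\chi$ with $\chi(u)=|u|/2$ for $|u|\ge1$ and $\chi''>0$ on $(-1,1)$. Set
\[
M_\mu(u,v)=\frac{u+v}2+\mu\chi\Big(\frac{u-v}\mu\Big).
\]

\begin{lemm}\label{sweep}
Let $\Omega=\{f<0\}$ and $D_\lambda=\{\Lambda\le\lambda\}$, $\lambda_0\le\lambda\le\lambda_1$, be bounded, with $df\neq0$ on $\p\Omega$ and $d\Lambda\ne0$ on each $\p D_\lambda$. Suppose that all these boundaries are spheres with $A>0$ and $K>0$, and that $D_{\lambda_0}\subset\Omega$ and $\overline\Omega\subset\operatorname{int}D_{\lambda_1}$. Suppose also that the outward normals of $\p\Omega$ and $\p D_\lambda$ are never opposite at a common point. Then for small $\mu$ the surfaces
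\[
\S_\lambda=\{M_\mu(f,\Lambda-\lambda)=0\}
\]
form a smooth family from $\p D_{\lambda_0}$ to $\p\Omega$ with $A>0$, $K>0$ and $\eta\ge0$. Moreover,
\begin{equation}\label{sweepineq}
8\pi\big(m_{BY}(\p\Omega)-m_{BY}(\p D_{\lambda_0})\big)\ge\int_{\Omega\setminus D_{\lambda_0}}\Big(\frac R2-\frac{Cs^2}{K_D}\Big)dV,
\end{equation}
where $K_D(x)$ is the Gauss curvature of $\p D_{\Lambda(x)}$ at $x$.
\end{lemm}

\begin{proof}
Let $F=M_\mu(f,\Lambda-\lambda)$. With $q=\frac12-\chi'\in[0,1]$,
\[
dF=(1-q)df+q\,d\Lambda,\qquad
\nabla^2F=(1-q)\nabla^2f+q\nabla^2\Lambda+\frac{\chi''}\mu(df-d\Lambda)^2 .
\]
The surface $\S_\lambda$ agrees locally with $\p\Omega$ or $\p D_\lambda$, except at points where $|f|,|\Lambda-\lambda|\le2\mu$. As the normals are not opposite, $dF\ne0$ there for small $\mu$. So the family is smooth, has the stated ends, and $\eta=q/|dF|_g\ge0$.

Suppose that $A>0$ or $K>0$ fails at points $x_\mu$, for a sequence $\mu\to0$. We may assume that $x_\mu\to x\in\p\Omega$, $q\to q_0$, and the tangent planes converge to a plane $P$.

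Assume first that $q_0\in\{0,1\}$, or that $df$ and $d\Lambda$ are parallel at $x$. Then the first two terms of $\nabla^2F/|dF|_g$ converge on $P$ to a convex combination of the second fundamental forms of $\p\Omega$ and $\p D_{\Lambda(x)}$. Each surface that occurs with positive weight is tangent to $P$. The set of forms
\[
\{A>0:\ \det A>-\Sec(P)\}
\]
is open and convex, and is preserved by adding nonnegative forms. This is a contradiction.

In the remaining case $\chi''/\mu\to\infty$, and $df-d\Lambda$ does not vanish on $P$. Its kernel in $P$ is the line tangent to both surfaces, on which the first two terms are positive. Hence $A>0$ and $\det A\to\infty$ at $x_\mu$, again a contradiction.

Finally, integrate \eqref{mst} in $\lambda$. The measure $\eta\,d\S\,d\lambda$ is the volume measure of $\Omega\setminus D_{\lambda_0}$. On $\{f<-2\mu\}$ the surfaces are pieces of the $\p D_\lambda$. The rest has volume $O(\mu)$, and there $\det B\le Cs$. Letting $\mu\to0$ gives \eqref{sweepineq}.
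\end{proof}

When we apply this lemma to a surface $\S$ with only $A\ge0$, we first replace $g$ by $e^{2\mu'\psi}g$, where $\psi$ has compact support and $\psi=0$, $\p_\nu\psi=1$ on $\S$. For small $\mu'>0$ this makes $A>0$ on $\S$ and preserves the other hypotheses. We then let $\mu'\to0$ in the resulting inequality.

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{support}, Lemma \ref{sweep} applies to $\Omega_j$ and the coordinate balls, starting from radius $\rho_j/2$. Here $K_D\ge cr^{-2}$, so
\[
m_{BY}(\S_j)\ge m_{BY}(S_{\rho_j/2})-\frac1{16\pi}\int_{r\ge\rho_j/2}|R|\,dV-C\rho_j^{1-2\tau}.
\]
The theorem follows from \eqref{fst}.
\end{proof}

\section{large-surface limit}

In this section we prove Theorem \ref{main}. It remains to bound $m_{BY}(\S_j)$ from above, so we should move $\S_j$ outward while making it more convex. In case (a) this may destroy the condition $K>0$ at the start of the motion. We therefore first move a short distance inward, and control the loss by the next lemma, which is a version of the integral formula of Herglotz \cite{Herglotz}. We write $u^\pm=\max\{\pm u,0\}$, and $d\omega$ is the area element of the unit sphere.

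\begin{lemm}\label{herg}
Let $\S\subset\{\rho\le r\le L\}$ be a convex radial graph with $K>0$ and $\bar p>0$, where $\rho$ is large. Put $\Phi(r)=\rho^{1-\tau}+\int_\rho^rt^{-\tau}dt$. Then $|\S\cap\{r\le N\}|\le CN^2$ for all $N$, and
\begin{equation}\label{hergineq}
J:=\int_\S p\,(\det B)^-\le C\big(\Phi(L)+m_{BY}(\S)^+\big).
\end{equation}
\end{lemm}

\begin{proof}
We have $\bar p\,d\bar\S=r^3d\omega$. Apply the Euclidean first variation formula to the fields $x/r^2$ and $x/\max\{r,N\}^2$. The first gives $\int\bar H\bar pr^{-2}=2\int\bar p^2r^{-4}\le8\pi$. Since $\bar H^-\le Cr^{-1-\tau}$, the second gives
\[
2N^{-2}\int_{\S\cap\{r\le N\}}d\bar\S\le\int_\S\bar H^+\bar pr^{-2}d\bar\S\le8\pi+C\rho^{-\tau}.
\]
This is the area bound. Summing over dyadic shells, we get $\int s\le C\rho^{-\tau}$ and $\int rs\le C\Phi(L)$. In particular $\int\det A\le C$ by the Gauss-Bonnet theorem.

For $S=T$ or $S=T_0$, and any vector field $Z$,
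\begin{equation}\label{parts}
\int_\S\la S,\nabla Z\ra=\int_\S g(Z,\nu)\la S,A\ra-\int_\S(\dv S)(Z^\top).
\end{equation}
Here $T,T_0\ge0$, $\la T,A\ra=2\det A$ and $\la T_0,A\ra=K+\det A-\det B$. Let $I=\int r^{-\tau}(H+H_0)$.

Take $Z=X$, so that $\nabla Z=\mathrm{Id}+O(r^{-\tau})$, and subtract the two identities. We obtain
\[
8\pi m_{BY}(\S)=\int_\S p(\Sec-\det B)+O(I+\Phi(L)).
\]
Since $(\det B)^+\le Cs$, it follows that $J\le8\pi m_{BY}(\S)+C(I+\Phi(L))$.

Next take $Z=r^{-1}\Phi(r)X$. We have $\Phi'=r^{-\tau}$ and $r^{-\tau}\le\Phi/r\le\rho^{-\tau}$, so the symmetric part of $\nabla Z$ is at least $\frac12r^{-\tau}g$. Adding the two identities \eqref{parts},
\[
\frac I2\le\int_\S\frac\Phi rp\,(K+3\det A-\det B)+C\Phi(L)\le C\Phi(L)+\rho^{-\tau}J .
\]
For large $\rho$, these two inequalities give \eqref{hergineq}.
\end{proof}

Now let $\S=\p\Omega$ run through an exhaustion as in Theorem \ref{main}. We drop the index $j$, assume that it is large, and write $L=\max_\S r$ and $K_*=\min_\S K$. Since $3\tau\le1+2\tau$ and $K_*|\S|\le4\pi$, both (a) and (b) imply
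\begin{equation}\label{small}
|\S|=o(\rho^{1+2\tau}).
\end{equation}

\begin{lemm}\label{shape}
We have $\bar p\ge\rho/2$ on $\S$, and $L\le C|\S|/\rho=o(\rho^{1+\tau})$.
\end{lemm}

\begin{proof}
Let $N=\min\{L,\rho^{1+\tau}\}$. By \eqref{plow}, $\bar p\ge\rho/2$ on $\S\cap\{r\le N\}$. So inside $\{r\le N\}$, a ray issuing from $\{r<\rho/2\}$ can cross $\S$ only outward. Hence $\overline\Omega$ contains the convex hull of $\{r<\rho/2\}$ and a point with $r=N$, and $|\S|\ge c\rho N$. By \eqref{small}, this forces $N=L$.
\end{proof}

Let $b$ be the function which is homogeneous of degree one and equals $1$ on $\S$. Then $|db|\le2/\rho$. Rotate the coordinates so that a point of $\S$ with $r=L$ lies on the $x^1$-axis. Let $W\in[\rho,L]$ be the largest distance from a point of $\S$ to this axis.

Fix $a$ with $0<a<\tau-\frac12$. In case (a) we have $\tau>\frac23$, because $|\S|\ge c\rho^2$, and we also require $a\le\frac32\tau-1$. Define $V$ by
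\[
V(0)=\rho,\qquad V'(0)=0,\qquad V''(u)=\rho^a(\rho^2+u^2)^{-(1+a)/2},
\]
so that $|V'|\le C$. Put
\[
U=\frac{V(x^1)}L+\frac{V(x^2)+V(x^3)}W,\qquad \kappa(r)=\frac1{LW}\Big(\frac\rho r\Big)^{2+2a}.
\]
On $\{\frac12\le b\le2\}$ we have, for some constant $C_0$,
\begin{equation}\label{U1}
0<U\le C_0-1,\qquad0\le dU(X)\le C,\qquad|dU|\le C/\rho,
\end{equation}
\begin{equation}\label{U2}
\p^2U\ge\frac cr\Big(\frac\rho r\Big)^a\operatorname{diag}\Big(\frac1L,\frac1W,\frac1W\Big),\qquad
dU(v)^2\le C\Big(\frac L\rho\Big)^a\p^2U(v,v).
\end{equation}
The last inequality follows from the Cauchy-Schwarz inequality and $V'^2/V''\le C\rho^{-a}(\rho+|u|)^{1+a}$. By \eqref{U2}, the determinant of $\rho\,\p^2U$ on any plane is at least $c\kappa$. Since $L=o(\rho^{1+\tau})$ and $a<\tau$, \eqref{U2} also gives
\begin{equation}\label{absorb}
\rho^{-1}r^{-1-\tau}\big(|v|^2+r^2dU(v)^2\big)=o(1)\,\p^2U(v,v).
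\end{equation}
Indeed, the two ratios are at most $CL\rho^{-1-\tau}$ and $C\rho^{-1}L^{1-\tau}(L/\rho)^a$.

Let $t_1=1/(8C_0)$. For $0\le t\le t_1$ and $|\lambda-1|\le C_0t$, define
\[
F=b+tU,\qquad D(t,\lambda)=\{F\le\lambda\}.
\]
By \eqref{U1}, $\p D(t,\lambda)$ is a radial graph. On it $|b-1|\le2C_0t$, $dF(X)=1+O(t)\ge\frac12$ and $|dF|\le C/\rho$. Denote its second fundamental form and Gauss curvature by $A_D$ and $K_D$.

\begin{lemm}\label{curv}
For $t>0$ we have $A_D>0$. At each point of $\p D(t,\lambda)$, with $u=t/(\rho|dF|)\ge ct$,
\begin{equation}\label{KD}
K_D\ge(1-Cu)^+K_*-Cus+cu^2\kappa .
\end{equation}
If $t=t_1$, then also $\bar A_D\ge c\rho\,\p^2U$.
\end{lemm}

\begin{proof}
Let $x\in\p D(t,\lambda)$, $\beta=b(x)$ and $y=x/\beta\in\S$. Let $\xi=db_x=db_y$ and $\zeta=dF_x$. For $v\in\ker\zeta$, its radial projection
\[
w=v+\beta^{-1}t\,dU(v)\,x
\]
lies in $\ker\xi=T_y\S$. By homogeneity, $\p^2b_x(v,v)=\beta^{-1}\p^2b_y(w,w)$. So \eqref{level} gives
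\begin{equation}\label{AD}
|\zeta|_gA_D(v,v)=\beta^{-1}|\xi|_gA(w,w)+t\,\p^2U(v,v)+E,
\end{equation}
where $E=\beta^{-1}\xi(\Gamma_y(w,w))-\zeta(\Gamma_x(v,v))$. We have
\[
|\Gamma_y-\Gamma_x|\le Ctr^{-1-\tau},\qquad|\zeta-\xi|\le Ct/\rho,\qquad|w-v|\le Ctr|dU(v)|.
\]
Hence $|E|$ is at most $Ct$ times the left side of \eqref{absorb}, and $|E|\le\frac t2\p^2U(v,v)$. This proves $A_D>0$. The assertion for $t=t_1$ follows from \eqref{level} and \eqref{absorb}.

The Jacobian of $v\mapsto w$ with respect to $g$ is
\[
\frac{\sqrt{\det g(y)}}{\sqrt{\det g(x)}}\,\frac{|\xi|_g\,\zeta(x)}{|\zeta|_g\,\xi(x)}=(1+O(t))\frac{|\xi|_g}{|\zeta|_g}.
\]
Also $|\zeta-\xi|\le Cu|\zeta|$, so $|\xi|_g/|\zeta|_g\ge1-Cu$. The determinant is superadditive on nonnegative forms. Therefore \eqref{AD} gives
\[
\det A_D(x)\ge(1-Cu)^+\det A(y)+cu^2\kappa .
\]
The points $x$ and $y$ are at distance at most $Ctr$, and the two tangent planes make an angle at most $Cu$. By \eqref{af} with $k\le3$, the sectional curvatures of these planes differ by at most $Cus$. The Gauss equation now gives \eqref{KD}.
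\end{proof}

By the lemma, $D(t_1,1)$ is convex in the Euclidean sense, and $\frac12\Omega\subset D(t_1,1)\subset\Omega$. So $\Omega$ contains a triangle of area $LW/8$, whence
\begin{equation}\label{LW}
LW\le C|\S|.
\end{equation}
Put $\e=LW\rho^{-2-\tau}$. Then $\e\to0$ by \eqref{small}. Since $2a\le\tau$, we have $s\le C\e\kappa$ for $r\ge\rho/2$. Thus \eqref{KD} gives, for a large constant $C_1$,
\begin{equation}\label{Ka}
K_D\ge ct^2\kappa\qquad\text{if }t\ge C_1\e .
\end{equation}
In case (b), we use instead $Cus\le\frac c2u^2\kappa+C'\e s$ and $\e s\le C|\S|\rho^{-2-4\tau}=o(K_*)$. Treating $Cu\le\frac12$ and $Cu\ge\frac12$ separately in \eqref{KD}, we get
\begin{equation}\label{Kb}
K_D\ge c\min\{K_*+t^2\kappa,\ \kappa\}\qquad\text{for all }0\le t\le t_1 .
\end{equation}
Let $t_*=C_1\e$ in case (a) and $t_*=0$ in case (b).

\begin{lemm}\label{out}
We have $m_{BY}(\p D(t_*,1))\le m_{ADM}+o(1)$.
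\end{lemm}

\begin{proof}
Consider the family $\p D(t,1+C_0(t-t_*))$ for $t_*\le t\le t_1$, and let $D'$ be its last domain. These surfaces are convex with $K_D>0$. Their speed is $\eta=(C_0-U)/|dF|_g$, so $0<\eta\le Cp$ and $\eta\,d\S\le Cr^3d\omega$. Along each ray, $r$ changes by a bounded factor. By Lemma \ref{deriv},
\[
m_{BY}(\p D(t_*,1))-m_{BY}(\p D')\le o(1)+C\sup_\omega\int_{t_*}^{t_1}\frac{r^3s^2}{K_D+s}\,dt .
\]
In case (a), by \eqref{Ka} the last integral is at most
\[
Cr^3s^{3/2}\kappa^{-1/2}=C(LW)^{1/2}\rho^{-1-a}r^{1+a-3\tau/2}\le C|\S|^{1/2}\rho^{-3\tau/2}.
\]
In case (b), by \eqref{Kb} it is at most
\[
Cr^3s^2\big((K_*\kappa)^{-1/2}+\kappa^{-1}\big)\le C\big((|\S|/K_*)^{1/2}+|\S|\big)\rho^{-1-2\tau}.
\]
Both bounds tend to zero.

Now consider the dilations $\lambda D'$, $\lambda\ge1$. By Lemma \ref{curv} and \eqref{U2}, on their boundaries
\[
\bar A\ge c(\rho/r)^{1+a}\operatorname{diag}(L^{-1},W^{-1},W^{-1}).
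\]
The right side dominates $r^{-1-\tau}$, because $L=o(\rho^{1+\tau})$. Hence $A>0$ and $\det A\ge c\kappa$, and so $K\ge c\kappa$. Apply Lemma \ref{sweep} to these dilations and the ball $\{r<N\}$, with $N>3L$. Since $2\tau-2a>1$,
\[
m_{BY}(\p D')-m_{BY}(S_N)\le C\int_{r\ge\rho/2}\Big(|R|+\frac{s^2}\kappa\Big)dV\le o(1)+C|\S|\rho^{-1-2\tau}.
\]
Let $N\to\infty$, and use \eqref{fst} and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lower}, it suffices to show that $m_{BY}(\S)\le m_{ADM}+o(1)$. In case (b) this is Lemma \ref{out}, because $D(0,1)=\overline\Omega$.

In case (a), apply Lemma \ref{sweep} with $f=b-1$, $\Lambda=b+t_*U$ and $1\le\lambda\le1+C_0t_*$. Its hypotheses hold by \eqref{U1}, Lemma \ref{curv} and \eqref{Ka}. We obtain convex surfaces $\S_\lambda\subset\{\rho/2\le r\le L\}$ with $K>0$, which run from $\p D(t_*,1)$ to $\S$. The differential of their defining function takes the value $b+qt_*dU(X)\ge\frac12$ on $X$. So they are radial graphs, and $0\le\eta\le2p$. By Lemmas \ref{deriv} and \ref{herg}, the function $m(\lambda)=m_{BY}(\S_\lambda)$ satisfies
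\[
m'(\lambda)\le C\int_{\S_\lambda}\eta|R|+C\big(\Phi(L)+m(\lambda)^+\big).
\]
The interval has length $C_0t_*\to0$, and $m(1)$ is bounded above by Lemma \ref{out}. Gronwall's inequality therefore gives
\[
m_{BY}(\S)\le m_{ADM}+o(1)+Ct_*\Phi(L).
\]
If $\tau<1$, then by Lemma \ref{shape} and \eqref{LW},
\[
t_*\Phi(L)\le C|\S|\rho^{-2-\tau}L^{1-\tau}\le C|\S|^{2-\tau}\rho^{-3}.
\]
This tends to zero because $3\tau(2-\tau)\le3$. If $\tau=1$, then $t_*\Phi(L)\le C|\S|\rho^{-3}\log\rho\to0$.
\end{proof}

\begin{coro}\label{cor}
Let $\{\S_j\}$ be a convex exhaustion with $\max_{\S_j}r\le C\rho_j$. If $\tau>\frac23$, or if $\rho_j^{4\tau}\min_{\S_j}K\to\infty$, then $m_{BY}(\S_j)\to m_{ADM}$.
\end{coro}

\begin{proof}
By \eqref{plow}, $\bar p>0$. So $|\S_j|\le C\rho_j^2$ by Lemma \ref{herg}, and Theorem \ref{main} applies.
\end{proof}

\section{examples}

In this section we prove Theorem \ref{sharp}. The surfaces are long boxes with slightly curved sides. We bend one side, and use the bent box to build a fill-in with larger total mean curvature. We need the theorem of Shi and Tam \cite{ST}: if a compact three manifold has $R\ge0$ and its boundary has $K>0$ and $H>0$, then $\int H\le\int H_0$.

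We say that a family of domains in $\R^3$ has bounded geometry if their boundaries have tubular neighborhoods of a fixed width, and each derivative of their second fundamental forms is uniformly bounded. For such a boundary and a metric $\hat g=\delta+h$ with $h$ small in $C^1$, the standard linearization of the mean curvature gives
\begin{equation}\label{lin}
\begin{split}
\int\hat H\,d\hat\S={}&\int\Big(\bar H+\frac12\la\bar T,h\ra-\frac12(h_{ij,i}-h_{ii,j})\bar\nu^j\Big)d\bar\S\\
&+O\Big(\int(|h|+|\p h|)^2d\bar\S\Big).
\end{split}
\end{equation}

\begin{lemm}\label{fill}
Let $Z\subset\{|x^3|\le2\}$ be a bounded domain with bounded geometry, whose boundary is a sphere with $\bar H>0$. Let $h$ be a symmetric tensor on $\p Z$ such that $\bar\gamma+h$ has positive Gauss curvature and $\|h\|_{C^2}\le c_0\min\bar H$. If $c_0$ is small, the total mean curvature of the isometric embedding of $\bar\gamma+h$ in $\R^3$ is at least
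\[
\int_{\p Z}\Big(\bar H+\frac12\la\bar T,h\ra\Big)-C\int_{\p Z}(|h|+|\nabla h|+|\nabla^2h|)^2 .
\]
Here $c_0$ and $C$ depend only on the bounds on the geometry.
\end{lemm}

\begin{proof}
Denote the last integral by $Q$. Extend $h$ to $Z$ using the normal projection and a fixed cutoff, and let $\hat g=\delta+h$. Since $Z$ lies in a slab and $\hat R$ is small, we can solve $8\hat\Delta u=\hat Ru$ with $u=1$ on $\p Z$. The barrier $5-(x^3)^2$ and local elliptic estimates give $\|u-1\|_{C^1}\le C\sup|\hat R|$. The Poincar\'e inequality gives $\int(u-1)^2\le C\int\hat R^2\le CQ$.

So $u^4\hat g$ is scalar flat and induces $\bar\gamma+h$ on $\p Z$, and its boundary mean curvature $\hat H+4\p_\nu u$ is positive. The total mean curvature is
\[
\int_{\p Z}\hat H+\frac12\int_Z\hat Ru=\int_{\p Z}\hat H+\frac12\int_Z(h_{ij,ij}-h_{ii,jj})+O(Q).
\]
The lemma follows from \eqref{lin}, the divergence theorem and \cite{ST}.
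\end{proof}

For large $L$, let $F_0$ be a regularized maximum of the six functions $\pm x^1-L$, $\pm x^2-1$, $\pm x^3-1$, with a fixed small smoothing parameter. It is smooth and convex. Define $k$ by $k(0)=k'(0)=0$ and $k''(z)=L^{-1}(1+z^2)^{-1}$. All derivatives of $k$ of positive order are $O(L^{-1})$. For small $\theta>0$, put
\[
F=F_0+\theta\big(k(x^1)+(x^2)^2+(x^3)^2\big),\qquad\S(\theta,L)=\{F=0\}.
\]
These surfaces have bounded geometry and area at most $CL$. On them $|dF|$ is comparable to $1$ and $\frac34\le\min r\le1$.

Fix $\phi,w,w_0\in C_c^\infty(-\frac12,\frac12)$, where $0\le\phi\le1$, $\phi=1$ near $0$, and
\[
\int w=0,\qquad\int w''(y)\log(1+y^2)\,dy=1,\qquad\int w_0=1.
\]

\begin{lemm}\label{box}
Given $C_2$, there are positive constants $\theta_0$, $L_0$, $\Lambda_0$, $c$ with the following property. Suppose $\theta\le\theta_0$, $L\ge L_0$ and $\theta^2\ge\Lambda_0\e L$, where $\e>0$. Let $g=\delta+\sigma$ be a metric on $\{\frac12\le r\le2L\}$ with
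\begin{equation}\label{h1}
|\sigma|+r|\p\sigma|+r^2|\p\p\sigma|\le C_2\e/r,
\end{equation}
\begin{equation}\label{h2}
-\iint\phi(z/L)\,w''(y)\,\sigma_{11}(z,y,1)\,dy\,dz\ge\e .
\end{equation}
Then $\S=\S(\theta,L)$ is convex in $g$, has $K\ge c\theta^2L^{-3}$, and
\[
m_{BY}(\S)\ge\mathfrak m(\S)+c\,\e^2L/\theta .
\]
\end{lemm}

\begin{proof}
On $\S$ we have $\p^2F\ge c\theta\operatorname{diag}(L^{-1}r^{-2},1,1)$, while $|\Gamma|\le C\e r^{-2}$ and $|\Sec|\le C\e r^{-3}$. If $\Lambda_0$ is large, \eqref{level} gives $A>0$ and $K\ge c\theta^2L^{-1}r^{-2}$. Also $\bar H\ge c\theta$.

Write $(z,y)=(x^1,x^2)$. Over $|z|\le L/2$, $|y|\le\frac12$, the top side of $\S$ is a graph
\[
x^3=f=1-\theta(1+y^2+k)+O(\theta^2),
\]
where $f$ is a smooth function of $(y,k,\theta)$. For small $t\ge0$, put $v=t\phi(z/L)$ and replace $f$ by
\[
f_t=f+\theta\big(vw(y)+\alpha w_0(y)\big).
\]
We choose $\alpha$ so that each section $z=\text{const}$ keeps its length. The change of length, divided by $\theta^2$, is smooth in $(\alpha,v,k,\theta)$ up to $\theta=0$, where it equals $2\alpha+O(\alpha^2+v^2)$. By the implicit function theorem, $\alpha$ is a smooth function of $(v,k,\theta)$, with $\alpha=0$ at $v=0$ and $\p_v\alpha=O(\theta+v)$.

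Let $Z_t$ be the domain bounded by the deformed surface. Parametrize each section by arclength $\ell$, with $\ell=-\frac12$ at $y=-\frac12$. The deformed piece then has the form
\[
(z,\ell)\mapsto(z,\ \ell+\theta^2P_1,\ 1+\theta P_2),
\]
where $P_1,P_2$ are smooth functions of $(\ell,v,k,\theta)$. Near the edge of the piece this map does not depend on $t$, so it identifies $\p Z_t$ with $\S$.

Let $\gamma_t$ be the Euclidean metric of $\p Z_t$. The $z$-derivatives of $v$ and $k$ are $O(L^{-1})$. Hence the $\ell\ell$, $z\ell$ and $zz$ components of $\gamma_t-\gamma_0$ are, together with their derivatives,
\begin{equation}\label{gam}
0,\qquad O(\theta^2tL^{-1}),\qquad O(\theta^2tL^{-2}).
\end{equation}
Write $\bar T\,d\bar\S=\mathcal T\,dz\,d\ell$, with $\mathcal T$ contravariant. Then $\mathcal T$ is the cofactor matrix of $\bar A$ divided by $\sqrt{\det\gamma_t}$. If $\varkappa$ is the curvature of the sections, we get
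\begin{equation}\label{Tdot}
\p_t\mathcal T^{zz}=\p_t\varkappa+O(\theta^3L^{-2}),\qquad
\p_t\mathcal T^{z\ell},\ \p_t\mathcal T^{\ell\ell}=O(\theta L^{-1}).
\end{equation}
Moreover,
\begin{equation}\label{kdot}
\p_t\varkappa=-\theta\phi(z/L)\big(w''(\ell)+O(\theta+t)\big),\qquad\int\p_t\varkappa\,d\ell=0,
\end{equation}
where the last identity holds because the total turning of a section is fixed.

Let $h_t=\gamma_0+\sigma|_\S-\gamma_t$, so that $\gamma_t+h_t$ is the metric induced by $g$ on $\S$. Put
\[
\mathcal F(t)=\int_{\p Z_t}\Big(\bar H+\frac12\la\bar T,h_t\ra\Big).
\]
We have $\frac d{dt}\int\bar H=\frac12\int\la\bar T,\p_t\gamma_t\ra$; see \cite[Proposition 6.1]{WY}. Therefore
\[
\mathcal F'(t)=\frac12\iint\p_t\mathcal T^{ab}(h_t)_{ab}\,dz\,d\ell .
\]
By \eqref{gam} and \eqref{Tdot}, the tensor $\gamma_0-\gamma_t$ contributes $O(\theta^3t/L)$. The tensor $\sigma$ contributes
\[
\frac12\iint\p_t\varkappa\,\sigma_{11}\,dz\,d\ell+O(\theta\e L^{-1}\log L),
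\]
where $\sigma_{11}$ is evaluated on $\S$. By \eqref{kdot}, we may subtract $\sigma_{11}(z,0,1)$ from $\sigma_{11}$ in this integral. The difference is $O(\e r^{-2})$, and it equals
\[
\sigma_{11}(z,\ell,1)-\sigma_{11}(z,0,1)+O(\theta\e r^{-2}).
\]
So \eqref{h2} gives
\[
\mathcal F'(t)\ge\frac{\theta\e}2-C\theta\e\Big(\theta+t+\frac{\log L}L\Big)-C\frac{\theta^3t}L .
\]
Take $t=c_1\e L/\theta^2\le c_1/\Lambda_0$ with $c_1$ small. If $\theta_0$ is small and $L_0$ is large, then $\mathcal F'\ge\theta\e/4$ on $[0,t]$, and
\[
\mathcal F(t)-\mathcal F(0)\ge c_1\e^2L/(4\theta).
\]

On $\p Z_t$ we have $\bar H\ge c\theta$ and $\|h_t\|_{C^2}\le C\e\le C\theta^2/(\Lambda_0L)$. So Lemma \ref{fill} applies and gives
\[
\int_\S H_0\ge\mathcal F(t)-C(\e^2+\theta^4t^2/L)\ge\mathcal F(t)-C\e^2L .
\]
On the other hand, $\int_\S H=\mathcal F(0)-8\pi\mathfrak m(\S)+O(\e^2)$ by \eqref{lin}. The lemma follows if $\theta_0$ is small enough.
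\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take radii $\varrho_j$ with $\varrho_1$ large and $\varrho_{j+1}\ge\varrho_j^3$. We apply Lemma \ref{box} to the metric with components $g_{ik}(\varrho_jx)$, and put $\S_j=\varrho_j\S(\theta,L)$, where $\e,\theta,L$ depend on $j$. Then $\rho_j$ is comparable to $\varrho_j$, $|\S_j|\le C\varrho_j^2L$, and
\[
m_{BY}(\S_j)\ge\mathfrak m(\S_j)+c\,\varrho_j\e^2L/\theta .
\]
Since $\sigma_{ik,ik}-\sigma_{ii,kk}=R+O(r^{-2-2\tau})$ is integrable, $\mathfrak m(\S_j)\to m_{ADM}$. So it suffices to keep $\varrho_j\e^2L/\theta$ equal to a positive constant.

(i) Here $g=(1+\frac m{2r})^4\delta$ on the end. Take $\e=m/\varrho_j$, $\theta=\theta_0$ and $L=\theta_0^2/(\Lambda_0\e)$. After rescaling, $\sigma_{11}=2\e/r+O(\e^2r^{-2})$, and \eqref{h1} holds. We have
\[
\int_\R\Big(\frac1{\sqrt{z^2+y^2+1}}-\frac1{\sqrt{z^2+1}}\Big)dz=-\log(1+y^2),
\]
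so the left side of \eqref{h2} is $(2+o(1))\e$. Finally, $\varrho_j\e^2L/\theta=m\theta_0/\Lambda_0$ and $|\S_j|\le C\varrho_j^3$.

For (ii) and (iii), let $\frac12<\tau<1$. Choose $\psi\in C_c^\infty(\{\frac12<r<2\})$ with
\[
-\iint w''(y)\,\p_2\p_3\psi(z,y,1)\,dy\,dz=1 .
\]
Let $h$ be the symmetric tensor whose only nonzero components are
\[
h_{11}=2\p_2\p_3\psi,\qquad h_{23}=h_{32}=(\p_2^2+\p_3^2)\psi .
\]
Then $h_{ik,ik}-h_{ii,kk}=0$. Hence the metric $\hat g=\delta+\sum_j\varrho_j^{-\tau}h(x/\varrho_j)$ on $\R^3$ has $|\hat R|\le C\varrho_j^{-2-2\tau}$ on the annulus $\{\varrho_j/2\le r\le2\varrho_j\}$. It is Euclidean outside these annuli.

Let $v>0$ be the Newtonian potential of a smooth nonnegative function with compact support, such that $\Delta v\le-1$ for $r\le2$. Put
\[
u=1+C_3\sum_j\varrho_j^{-2\tau}v(x/\varrho_j),\qquad g=u^4\hat g,\qquad m_*=\sum_j\varrho_j^{1-2\tau}.
\]
Then $|\p^k(u-1)|\le CC_3m_*r^{-1-k}$. On the $j$-th annulus,
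\[
\hat\Delta u\le-C_3\varrho_j^{-2-2\tau}+CC_3m_*\varrho_j^{-3-\tau},
\]
and $\hat\Delta u=\Delta u\le0$ outside the annuli. Take $C_3$ large, and then $\varrho_1$ so large that $m_*$ is small. Then $R=u^{-5}(\hat Ru-8\hat\Delta u)$ is nonnegative and integrable, and $g$ is AF of order $\tau$.

Let $\e=\varrho_j^{-\tau}$. After rescaling, $\sigma=\e h+O(\varrho_j^{-1}r^{-1})$ on $\{\frac12\le r\le2\varrho_j\}$, with the corresponding bounds on derivatives. As $\varrho_j^{-1}=o(\e)$, both \eqref{h1} and \eqref{h2} hold for large $j$, provided $L$ is large and $L\le\varrho_j$. For \eqref{h2}, the error term is handled by integrating by parts in $y$.

(ii) Take $L=\varrho_j^{3\tau-2}\to\infty$ and $\theta^2=\Lambda_0\e L=\Lambda_0\varrho_j^{2\tau-2}\to0$. Then $\varrho_j\e^2L/\theta=\Lambda_0^{-1/2}$ and $|\S_j|\le C\varrho_j^{3\tau}$.

(iii) Take $L\ge L_0$ large and fixed, and $\theta^2=\Lambda_0L\varrho_j^{2-4\tau}\to0$. Since $\tau\le\frac23$, we have $\theta^2\ge\Lambda_0\e L$. Then $\varrho_j\e^2L/\theta=(L/\Lambda_0)^{1/2}$, and $K\ge c\theta^2\varrho_j^{-2}\ge c\varrho_j^{-4\tau}$ on $\S_j$.
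\end{proof}

\begin{thebibliography}{99}
\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, \emph{Coordinate invariance and energy expressions in general relativity}, Phys. Rev. 122 (1961), 997--1006.
\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.
\bibitem{BY} J. D. Brown and J. W. York, \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D 47 (1993), 1407--1419.
\bibitem{FK1} X.-Q. Fan and K.-K. Kwong, \emph{The Brown-York mass of revolution surface in asymptotically Schwarzschild manifold}, arXiv:0910.3514.
\bibitem{FK2} X.-Q. Fan and K.-K. Kwong, \emph{A property of the Brown-York mass in Schwarzschild manifolds}, arXiv:1208.0117.
\bibitem{FST} X.-Q. Fan, Y. Shi and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown-York mass}, Comm. Anal. Geom. 17 (2009), 37--72; arXiv:0711.2552.
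\bibitem{Herglotz} G. Herglotz, \emph{\"Uber die Starrheit der Eifl\"achen}, Abh. Math. Sem. Hansischen Univ. 15 (1943), 127--129.
\bibitem{HMT} S. Hirsch, P. Miao and T.-Y. Tsang, \emph{Mass of asymptotically flat $3$-manifolds with boundary}, arXiv:2009.02959.
\bibitem{MST} P. Miao, Y. Shi and L.-F. Tam, \emph{On geometric problems related to Brown-York and Liu-Yau quasilocal mass}, Comm. Math. Phys. 298 (2010), 437--459; arXiv:0906.5451.
\bibitem{MTX} P. Miao, L.-F. Tam and N. Xie, \emph{Quasi-local mass integrals and the total mass}, arXiv:1510.07756.
\bibitem{Nirenberg} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953), 337--394.
\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.
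\bibitem{SWW} Y. Shi, G. Wang and J. Wu, \emph{On the behavior of quasi-local mass at the infinity along nearly round surfaces}, arXiv:0806.0678.
\bibitem{WY} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.
\bibitem{You} J. You, \emph{Intrinsic Brown-York type mass at infinity in four dimensions}, arXiv:2607.02399.
\end{thebibliography}
\end{document}
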